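# Third-order phase transition at finite $N$: log, Coulomb and Riesz gases with hard walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** A repulsive gas of $N$ particles, compressed by a hard wall to a depth $t$, pays a free energy of order $N^2t^3$. This third-order law is usually derived by letting $N\to\infty$ first and $t\to0$ afterwards. We prove that it holds for the $N$-particle gas itself, with the exact constant, whenever $t_N\ll t\ll1$ for an explicit scale $t_N$. The result covers i) the eigenvalues of off-critical matrix models, with any number of cuts and any Dyson index, for which $t_N=N^{-2/3}$; ii) Coulomb gases in dimension $d\ge2$, for which $t_N=N^{-1/d}$; iii) Riesz gases with exponent $\max\{0,d-2\}<s<d$. The temperature is arbitrary and no symmetry is assumed. In case i) this proves the matching between the large deviation function and the Tracy–Widom tail over the whole intermediate range. The main tool is a multiscale maximum principle for the free energy of a test charge.

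## 1. Introduction and statement of results

A phase transition is a singularity of a limit, and a finite system rounds it off. This paper is about how close to the critical point the *pulled-to-pushed transition* of a confined gas remains visible at finite $N$.

Consider $N$ particles in $\mathbb R^d$ with probability density proportional to $e^{-\beta E_N}$, where
$$E_N=\sum_{i<j}\Phi(x_i-x_j)+N\sum_iV(x_i),\qquad \Phi(x)=\begin{cases}|x|^{-s}/s& s>0\\ -\log|x|& s=0.\end{cases}\tag{1.1}$$
We assume $\max\{0,d-2\}\le s<d$ and set $\alpha=(d-s)/2\in(0,1]$. Then
$$(-\Delta)^\alpha\Phi=c_{d,s}\,\delta_0,\qquad c_{d,s}=2^{2\alpha-1}\pi^{d/2}\,\frac{\Gamma(\alpha)}{\Gamma(1+s/2)}.$$
The Coulomb gas is the case $\alpha=1$. Eigenvalues of Hermitian random matrices correspond to $d=1$, $s=0$, $\alpha=1/2$.

*Notational remark.* We write $a\sim b$ if $a/b\to1$ and $a\ll b$ if $a/b\to0$. The ball of radius $r$ and centre $x$ is $B_r(x)$. Measures are identified with their densities, and $|\sigma|$ is the mass of $\sigma$.

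### 1.1 Formulation of the problem

Let $\rho_\star$ be the probability measure that minimises $\frac12\iint\Phi\,d\rho\,d\rho+\int V d\rho$, and let $\Sigma$ be its support, the *droplet*. Let $D(x)$ be the signed distance to $\partial\Sigma$, positive inside. Its positive and negative parts are $D_+$ and $D_-$.

**Assumption 1.** $V$ is continuous and:

1. $\Sigma$ is the closure of a bounded open set with $C^2$ boundary (finitely many intervals if $d=1$);
2. $\rho_\star=q\,D^{1-\alpha}$ in $\Sigma$, with $q$ continuous and strictly positive on $\Sigma$;
3. for a suitable constant, $\zeta=\Phi*\rho_\star+V-\mathrm{const}$ vanishes on $\Sigma$, and $\zeta\ge c\min\{D_-^{1+\alpha},D_-\}$ with $c>0$.

This is the usual *off-critical* situation, and $\Sigma$ need not be connected. It includes:

- quadratic potentials for all $d$ and $s$ (see [4, 23]);
- regular analytic matrix models of at least linear growth [15];
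- radial convex Coulomb gases with $\Delta V>0$.

Let $\mathcal O$ be a nonempty union of connected components of $\mathbb R^d\setminus\Sigma$. We push the gas away from $\mathcal O$ by a distance $t$ and study
$$P_N(t)=\Pr\big(\operatorname{dist}(x_i,\mathcal O)\ge t,\ i=1,\dots,N\big).\tag{1.2}$$
If $\Sigma$ is a ball of radius $R_\star$ and $\mathcal O$ is its exterior, then $P_N(t)=\Pr(\max|x_i|\le R_\star-t)$. In dimension one, taking $\mathcal O$ to be a half-line gives the law of the rightmost particle. Taking $\mathcal O$ to be a gap between two cuts gives the probability that the gap widens.

At fixed $t$, large deviation theory gives $\log P_N(t)\sim-\beta N^2F(t)$, where $F$ is the value of a constrained variational problem [7, 27]. Cunden, Facchi, Ligabò and Vivo [8, 9] computed $F$ for symmetric one-cut log-gases and for radial Coulomb and Yukawa gases, and found $F(t)\sim C_\star t^3$. They left the multi-cut case open. Kethepalli et al. [14] found the same exponent for the harmonically trapped Riesz gas on the line. See [4, 5] for recent work on the variational problem for Riesz gases.

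These results take the limits in a fixed order. They do not control $P_N(t)$ when $t$ is a negative power of $N$. In that regime $N^2t^3$ can be far smaller than the error terms in the known expansions of the partition function, which come from the bulk of the gas. The problem is to show that these terms cancel in (1.2), and to find how small $t$ can be.

### 1.2 Extreme eigenvalues of random matrices

#### 1.2.1 Hermitian random matrices

Majumdar and Schehr [19] explained the exponent $3$ by a *matching argument*: as $t$ decreases to the scale $N^{-2/3}$, the large deviation function should merge with the left tail $\exp(-\beta z^3/24)$ of the Tracy–Widom distribution [22].

The two ends of this picture are theorems, by large deviations on one side and edge universality [6] on the other. Sharp estimates in between are available for models with an exact structure, such as the Gaussian and Laguerre ensembles [2]. To our knowledge the intermediate range was open for general $\beta$ and $V$.

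**Theorem 1.** *Let $d=1$ and $\Phi=-\log|x|$, and let $V$ satisfy Assumption 1, with any number of cuts. Let $e_\star=\max\Sigma$, so that $\rho_\star(x)\sim q_\star\sqrt{e_\star-x}$ at this edge. For every $\beta>0$ and every sequence $z=z(N)$ with $1\ll z\ll N^{2/3}$,*
$$\log\Pr\Big(x_{\max}\le e_\star-\frac{z}{(\pi q_\star N)^{2/3}}\Big)\sim-\frac{\beta}{24}z^3 .$$

#### 1.2.2 Non-Hermitian random matrices

For the Ginibre ensemble ($d=2$, $s=0$, $\beta=2$) the typical fluctuations of the spectral radius are of Gumbel type, and their tail does not match the cubic law. Using the determinantal structure, Lacroix-A-Chez-Toine, Grabsch, Majumdar and Schehr [16] found an intermediate regime at $t$ of order $N^{-1/2}$, whose tail does match. The next theorem shows that the cubic law sets in by this scale at every temperature and for every off-critical droplet.

### 1.3 Beyond random matrices: Riesz interaction in arbitrary dimension

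Define
$$t_N=\begin{cases}N^{-1/(d+1-\alpha)}&\text{if }2\alpha(d+1-\alpha)>d\\ N^{-2\alpha/d}\log N&\text{if }2\alpha(d+1-\alpha)=d\\ N^{-2\alpha/d}&\text{if }2\alpha(d+1-\alpha)<d.\end{cases}\tag{1.3}$$
The first case contains all $s\le d-1$. In that case $t_N$ is the distance between neighbouring particles at the edge.

**Theorem 2.** *Let $V$ satisfy Assumption 1. Let $\beta\ge\beta_0>0$, possibly depending on $N$. For every sequence $t=t(N)$ with $t_N\ll t\ll1$,*
$$\log P_N(t)\sim-\beta\,C_\star N^2t^3,\qquad C_\star=\frac{c_{d,s}\,\Gamma(2-\alpha)^2}{6}\int_{\partial\mathcal O}q^2\,dS .\tag{1.4}$$
*In dimension one, $dS$ is the counting measure.*

*Remark 1.* The sequence $t(N)$ may tend to zero arbitrarily slowly. A diagonal argument therefore gives $F(t)\sim C_\star t^3$ for the limiting free energy. This includes the multi-cut models left open in [9].

*Example 1.* For the Gaussian ensembles with two walls, $q=2^{3/4}/\pi$ at both edges and $C_\star=\sqrt2/6$. This is the cubic coefficient of the Dean–Majumdar function [10], $\frac1{32}(8R^2-R^4-16\log R-12+8\log2)$, at $R=\sqrt2-t$.

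*Example 2.* For a radial Coulomb gas, $t_N=N^{-1/d}$ and $C_\star=\frac16R_\star^{d-1}(\Delta V(R_\star))^2$, in agreement with the exact formula of [8]. For charges in a plane interacting through $1/|x|$ ($d=2$, $s=1$), the law holds for $t\gg N^{-2/5}$.

*Remark 2.* The scale $t_N$ cannot be lowered for the Gaussian and Ginibre ensembles, where a different function takes over at $t$ of order $t_N$ [22, 16]. We do not prove its optimality in general, and we do not describe the gas inside the critical window. Screened interactions and walls that are not parallel to the edge are not treated.

### 1.4 Size of the critical window

The following heuristic explains (1.3). Each particle removed by the wall costs a mean-field energy of order $Nt^{1+\alpha}$. Two effects of discreteness compete with this cost.

- At depth $t$ the density is $Nt^{1-\alpha}$, so the local correlation energy per particle is $(Nt^{1-\alpha})^{s/d}$.
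- In the bulk the correlation energy per particle is $N^{s/d}$. The edge feels it with a weight $t^\alpha$.

The mean-field cost dominates both effects when $t\gg N^{-1/(d+1-\alpha)}$ and $t\gg N^{-2\alpha/d}$.

To make this rigorous we need to control the potential of the gas at a microscopic distance from the edge, also while the gas is being compressed. The local laws of Armstrong and Serfaty [1] stop at a mesoscopic distance from the edge. We study instead the free energy of a negative test charge. It is subharmonic wherever the charge attracts too few particles. Wherever it attracts enough, the charge can be annihilated against one of them at a controlled cost. The radius of the test charge has to follow the local density, and this leads to a maximum principle in position and scale together.

Several ideas come from earlier work. The splitting of the energy is that of Sandier and Serfaty (see [23]), and the interpolation between two backgrounds goes back to Johansson [13]. Lemma 4 is in the spirit of Thoma's isotropic averaging and maximum principle for the Coulomb gas [24, 25], which extend an argument of Lieb. The use of Hölder's inequality in Lemma 6 imitates the classical two-constants theorem.

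### 1.5 Outline of the paper

Section 2 sets up the rescaled problem and states three deterministic lemmas. Section 3 proves the estimate on the potential. Section 4 contains the proof of Theorems 1 and 2. The deterministic lemmas are proved in Appendix A.

## 2. The gas in a variable background

### 2.1 Edge units

Fix a sequence as in Theorem 2, with $N$ large. Put
$$\lambda=(Nt^{1-\alpha})^{1/d},\qquad T=\lambda t,\qquad n=T\lambda^{d-1},\qquad \gamma=\beta c_{d,s}\lambda^s .$$
Then $\gamma\ge c>0$ and
$$\gamma\, nT^{2\alpha}=\beta c_{d,s}N^2t^3.\tag{2.1}$$

From now on we multiply all lengths by $\lambda$, keeping the names $\Sigma$, $\mathcal O$, $D$. The forbidden region becomes $S=\{\operatorname{dist}(\cdot,\mathcal O)<T\}$. Let $g=\Phi/c_{d,s}$ and $L=(-\Delta)^\alpha$, so that $Lg=\delta_0$. The equilibrium measure, normalised to mass $N$, is
$$\mu=q(\cdot/\lambda)\,(D/T)^{1-\alpha}\,\mathbb 1_\Sigma .$$
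We replace $\zeta$ by $N\lambda^{-s}\zeta(\cdot/\lambda)/c_{d,s}$. This function is nonnegative, vanishes on $\Sigma$, and satisfies
$$\zeta\ge c\,T^{2\alpha}\,D_-/T\qquad\text{where }D_-\ge T.\tag{2.2}$$

Let $\varsigma=s$ if $s>0$, and $\varsigma=1/2$ if $s=0$. Set
$$\bar\mu=(1+D_+/T)^{1-\alpha},\qquad p=\frac{(1-\alpha)\varsigma}{d},\qquad \Xi=\sum_{k\ge0:\ 2^k\le1/t}2^{k(p-\alpha)}.$$
The hypothesis $t\gg t_N$ implies
$$T\to\infty,\qquad \Xi=o(T^{2\alpha}).\tag{2.3}$$
Indeed, $T^d=Nt^{d+1-\alpha}$. If $s=0$, then $p<\alpha$ and $\Xi$ is bounded. If $s>0$, then $p-\alpha=1-2\alpha(d+1-\alpha)/d$ and $T^{2\alpha}=N^{2\alpha/d}t^{1+\alpha-p}$. In the three cases of (1.3), $\Xi$ is then $O(1)$, $O(\log N)$ and $O(t^{\alpha-p})$ respectively.

### 2.2 Partition functions

Write $\langle\sigma,\sigma'\rangle=\iint g(x-y)\,d\sigma(x)\,d\sigma'(y)$ and $\|\sigma\|^2=\langle\sigma,\sigma\rangle$. On measures of total mass zero, $\|\cdot\|$ is a norm.

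For a configuration $X=\sum_i\delta_{x_i}$ and a *background* density $b$, let
$$h=g*(X-b),\qquad \mathcal H(X,b)=\sum_{i<j}g(x_i-x_j)-\langle X,b\rangle+\tfrac12\|b\|^2 .$$
Expanding the square gives
$$\mathcal H(X,b+\delta)=\mathcal H(X,b)-\int h\,\delta+\tfrac12\|\delta\|^2.\tag{2.4}$$

If $m=|b|$ is an integer and $\nu$ is a *reference* density, define
$$K(b,\nu)=\frac1{m!}\int e^{-\gamma\mathcal H(X,b)}\,d\nu^{\otimes m}.$$
Let $\mathbb E$ be the expectation in the corresponding Gibbs measure. Since $\beta E_N=\gamma(\mathcal H(X,\mu)+\sum_i\zeta(x_i))+\text{const}$, our gas corresponds to the pair $(\mu,\nu_0)$ with $\nu_0=e^{-\gamma\zeta}$. We restrict $\nu_0$ to a large ball containing $\Sigma$. No estimate depends on the radius of this ball, which is sent to infinity at fixed $N$.

On configurations $Y$ of $m-1$ points consider the finite measure
$$\mathsf Q(dY)=\frac{e^{-\gamma\mathcal H(Y,b)}}{(m-1)!\,K(b,\nu)}\,d\nu^{\otimes(m-1)}.$$
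With $h=g*(Y-b)$, singling out one particle gives, for every $G\ge0$,
$$\mathbb E\sum_iG(x_i,X-\delta_{x_i})=\int\mathsf Q\big[e^{-\gamma h(y)}G(y,Y)\big]\,\nu(y)\,dy.\tag{2.5}$$
In particular the one-point density is $u\nu$, where $u(y)=\mathsf Q\,e^{-\gamma h(y)}$.

Fix a constant $M\ge1$ and a nonnegative sequence $\vartheta\to0$. We call $(b,\nu)$ *admissible* if $|b|=N$, $\nu$ has compact support, and
$$0\le b\le M\bar\mu\min\{1,\nu\}\mathbb 1_\Sigma,\qquad b\ge\mu\ \text{ on }\{D\ge2T\},\qquad \nu\le e^{\gamma(\vartheta T^{2\alpha}-\zeta/2)}.\tag{2.6}$$
The constants $c$ and $C$ may depend on $d,s,V,\beta_0,M$. All $o(\cdot)$ terms are uniform over admissible pairs.

### 2.3 Smearing, sweeping and barriers

We use two families of kernels.

*Test charges.* Take a smooth radial probability density supported in the unit ball. Let $\chi$ be the infinite convolution of its rescalings to radii $2^{-1},2^{-2},\dots$, and put $\chi_r=r^{-d}\chi(\cdot/r)$. Then $\chi_r$ is smooth, radial and supported in $B_r$. It is a mixture of translates of $\chi_{r/2}$.

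*Mean-value kernels.* Let $Z$ be the process with generator $-L$. It is a Brownian motion if $\alpha=1$ and an isotropic stable process otherwise. Let $\omega_r$ be the law of $Z$, started at $0$, when it leaves a centred ball of random radius $|U|$, where $U$ is uniform in $B_{2r}$.

If $\alpha=1$, then $\omega_r$ is uniform on $B_{2r}$. If $\alpha<1$, the exit law from $B_R$ has density proportional to $R^{2\alpha}(|z|^2-R^2)^{-\alpha}|z|^{-d}$ on $|z|>R$ [17]. In both cases
$$c\,r^{-d}\mathbb 1_{B_{2r}}\le\omega_r\le Cr^{-d}(1+|z|/r)^{-d-2\alpha}.\tag{2.7}$$
The function $k_r=g-g*\omega_r$ is a mixture of Green functions of balls. It is therefore supported in $B_{2r}$, and
$$k_r\ge c\,r^{-s}\mathbb 1_{B_r},\qquad \int k_r\le Cr^{2\alpha}.\tag{2.8}$$

**Lemma 1 (Sweeping).** *Let $A=\{D\ge\theta T\}$ with $0<\theta\le3$, and let $\mathsf d=\operatorname{dist}(\cdot,A)$. Let $\sigma\ge0$ be a density on $A^c$ such that either*

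*(a) $\sigma\le\mathbb 1_{\mathsf d\le\ell}$ for some $\ell\le\lambda$, or*

*(b) $\sigma\le(1+\mathsf d/\lambda)^{-d-2\alpha}$, in which case we put $\ell=\lambda$.*

*There is a positive measure $\hat\sigma$ on $A$, linear in $\sigma$ and of the same mass, such that $v=g*(\sigma-\hat\sigma)+\mathrm{const}$ satisfies*
$$0\le v\le C\ell^\alpha\min\{\mathsf d,\ell\}^\alpha .$$
*In case (a), moreover:*

*i) $v(x)\le C\ell^{2\alpha}(\mathsf d(x)/\lambda)^\alpha$ if $\operatorname{dist}(x,\operatorname{supp}\sigma)\ge c\lambda$;*

*ii) $\sigma$ and $\hat\sigma$ have a coupling $\pi$ with $\pi(|x-y|\ge R)\le C|\sigma|(\ell/R)^\alpha$ for all $R>0$.*

**Lemma 2 (Energy of a layer).** *Fix $0\le\theta_1<\theta_2\le2$. Suppose that $\sigma$ is supported in the layer $\theta_1T\le\operatorname{dist}(\cdot,\mathcal O)\le\theta_2T$, and that $\sigma=q(\cdot/\lambda)(D/T-\theta_1)^{1-\alpha}+o(1)$ uniformly in the interior of the layer. Let $\hat\sigma$ be its sweeping onto $\{D\ge\theta_2T\}$. Then*
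$$\tfrac12\gamma\|\hat\sigma-\sigma\|^2\sim(\theta_2-\theta_1)^3\,\beta C_\star N^2t^3 .$$

**Lemma 3 (Barriers).** *For $T\le\ell\le C\lambda$ there is a smooth bounded function $f_\ell\ge0$ such that:*

*i) $f_\ell\ge1$ on $\{D\ge8\ell\}$, and $f_\ell\le\mathbb 1_{D\ge6\ell}+C(T/\ell)^\alpha$ on $\{D\ge-T\}$;*

*ii) $Lf_\ell\ge-C(T\ell)^{-\alpha}$ on $\{D\ge2T\}$;*

*iii) on $\{D<2T\}$ we have $Lf_\ell\ge0$ and $Lf_T\ge(T+D_-)^{-d-2\alpha}$;*

*iv) if $s>0$, then $f_\ell(x)=\mathrm{const}+o(|x|^{-s})$ at infinity.*

## 3. The potential near the edge

Throughout this section $(b,\nu)$ is admissible. We call the pair $(y,r)$ *resolved* if $0<r\le T$ and $\bar\mu(y)\le C_0\max\{1,r^{-d}\}$. Here $C_0$ is a fixed constant, and $C_0=20$ suffices. We put
$$\Lambda_r(y)=r^{-\varsigma}+\log(T+D_-(y)).$$

### 3.1 Inserting a charge

**Lemma 4.** *Let $b'$ be either $b$ or $b+\chi_{r'}(\cdot-x)$, with any $x$ and $r'$. Let $\mathsf Q$ and $h'=g*(Y-b')$ refer to $(b',\nu)$. If $(y,r)$ is resolved and $\sigma\le2\omega_r(\cdot-y)$ is a probability density, then*
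$$\mathsf Q\,e^{-\gamma\int h'\sigma}\le e^{C\gamma\Lambda_r(y)}.$$

*Proof.* We first let the background screen $\sigma$. Let $a$ minimise
$$\tfrac12\mathcal D(a)+\tfrac12\int a^2b-\int a\sigma$$
among functions with finite Dirichlet form $\mathcal D(a)=\int|L^{1/2}a|^2$, constants included. Since $\alpha\le1$, we have $\mathcal D(|a|)\le\mathcal D(a)$, so $a\ge0$. Varying $a$ by a constant shows that $\kappa=ab$ is a probability density. The Euler–Lagrange equation is $La=\sigma-\kappa$, that is,
$$a=g*(\sigma-\kappa)+c_\infty .\tag{3.1}$$
The constant $c_\infty$ is the limit of $a$ at infinity, so $c_\infty\ge0$.

We claim that
$$\|a\|_\infty\le C\Lambda_r(y),\qquad \int\log(M\bar\mu)\,\kappa\le C\gamma\Lambda_r(y).\tag{3.2}$$

Put $\ell=T+D_-(y)$. Let $\sigma_0$ be the uniform probability on a unit ball contained in $\{D\ge2T\}$, within distance $C\ell$ of $y$. Then $\sigma_0\le Cb$, so $\int a\sigma_0\le C$. We use this to eliminate $c_\infty$ from (3.1):
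$$a(z)\le C+g*\sigma(z)-\langle\sigma,\sigma_0\rangle+\int\big(g*\sigma_0(w)-g(z-w)\big)\kappa(w)\,dw.\tag{3.3}$$

If $s>0$, then $g\ge0$ and (2.7) gives $a\le C+Cr^{-s}$. Also $\log(M\bar\mu)\le\log(C/t)\le C\lambda^s\le C\gamma$. This proves (3.2) in this case.

If $s=0$, we use (2.7) and the elementary inequality
$$\log\frac{|w-z|}{|w-w'|}\le\log(1+|z-w'|)+\log^+\frac1{|w-w'|}.$$
Up to the common factor $1/c_{d,0}$, the last three terms of (3.3) are at most
$$C-\log(r+|z-y|),\qquad C+\log\ell,\qquad C+\log(\ell+|z-y|).$$
Their sum is at most $C\Lambda_r(y)$, which is the first bound in (3.2). Averaging (3.1) over $B_1(y)$ and using $c_\infty\ge0$ now gives
$$\int\log(2+|w-y|)\,\kappa(w)\,dw\le C\Lambda_r(y).$$
The second bound follows, because $\bar\mu(w)\le\bar\mu(y)(2+|w-y|)$ and $(y,r)$ is resolved.

We return to the lemma. The measure $Y-b'$ has total mass $-1$, and $\int ab'\le1+\|a\|_\infty$. By (3.1),
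$$\int h'(\sigma-\kappa)=\int(a-c_\infty)\,d(Y-b')\ge\int a\,dY-1-\|a\|_\infty .$$
Jensen's inequality and $b\le M\bar\mu\nu$ give
$$e^{-\gamma\int h'\kappa}\le e^{\int\log(M\bar\mu)\kappa}\int e^{-\gamma h'}a\,\nu .$$
We combine these two inequalities with (3.2) and (2.5):
$$\mathsf Q\,e^{-\gamma\int h'\sigma}\le e^{C\gamma\Lambda_r(y)}\,\mathbb E\sum_ia(x_i)\,e^{-\gamma\sum_{j\ne i}a(x_j)}.$$
The last sum is at most $e^{\gamma\|a\|_\infty}\sup_{w\ge0}we^{-\gamma w}\le e^{\gamma\|a\|_\infty}/\gamma$. ∎

Suppose that $(y,r)$ is resolved, and that either $b'=b$ or $r\le\min\{r',1\}$. Since $h'=\omega_r*h'+k_r*(Y-b')$, the bounds (2.8) give
$$h'(y)\ge\omega_r*h'(y)+c\,r^{-s}\,Y(B_r(y))-C(r^{-s}+r^{2\alpha}).\tag{3.4}$$
Together with Lemma 4, this shows that for the pair $(b',\nu)$ and $r\le1$,
$$u(y)\le e^{C\gamma\Lambda_r(y)}.\tag{3.5}$$

**Lemma 5.** *In the gas $(b,\nu)$,*
$$\mathbb E\sum_{i:\ D(x_i)\le2T}\big(1+D_-(x_i)/T\big)\le Cn .$$

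*Proof.* Where $D_-\ge T$, the bounds (3.5) with $r=1$, (2.6) and (2.2) give $u\nu\le e^{-D_-/T}$ for large $N$. This region contributes at most $Cn$.

The layer $-T\le D\le2T$ is covered by $Cn/T^d$ balls $B$ of radius $T/2$ centred in it. For each such ball, (2.5), (3.4) with $r=T$ and Lemma 4 give
$$\mathbb E\big[X(B)\,e^{c\gamma T^{-s}(X(B)-1)}\big]\le e^{C\gamma T^{2\alpha}}.$$
By Jensen's inequality, $\mathbb E X(B)\le CT^{s+2\alpha}=CT^d$. ∎

### 3.2 Removing a charge

Define the free energy of a test charge,
$$\Psi_r(x)=\log\frac{K(b+\chi_r(\cdot-x),\nu)}{K(b,\nu)}+\frac\gamma2\|\chi_r\|^2 .$$
By (2.4), with $h=g*(X-b)$ and $X$ a configuration of $N+1$ points,
$$\Psi_r(x)=\log\int e^{\gamma\chi_r*h(x)}\,\frac{e^{-\gamma\mathcal H(X,b)}}{(N+1)!\,K(b,\nu)}\,d\nu^{\otimes(N+1)}.\tag{3.6}$$
Let $\mathsf Q^x$ and $u^x$ refer to the background $b+\chi_r(\cdot-x)$. Again by (2.4), and now with $h=g*(Y-b)$,
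$$\mathsf Q^x[\,\cdot\,]=e^{-\Psi_r(x)}\,\mathbb E\big[e^{\gamma\chi_r*h(x)}\,\cdot\,\big],\tag{3.7}$$
where $\mathbb E$ refers to $(b,\nu)$.

**Lemma 6.** *For $x\in\Sigma$,*
$$\Psi_1(x)\le\gamma\big[o(T^{2\alpha})+C(1+D(x)/T)^p\big].$$

*Proof.* *Step 1: an expensive test charge has few particles near it.* Let $r\le1$, let $y\in B_r(x)$, and suppose that $(y,r)$ is resolved. By (2.7) there is a constant $\eta\in(0,1/2]$ such that
$$\omega_r(\cdot-y)=\eta\,\chi_r(\cdot-x)+(1-\eta)\,\sigma,$$
where $\sigma\le2\omega_r(\cdot-y)$ is a probability density. Let $h'=h-g*\chi_r(\cdot-x)$. By (3.4) and Hölder's inequality,
$$u^x(y)\le e^{C\gamma r^{-\varsigma}}\Big(\mathsf Q^xe^{-\gamma\chi_r*h'(x)}\Big)^{\eta}\Big(\mathsf Q^xe^{-\gamma\int h'\sigma}\Big)^{1-\eta}.$$
By (3.7), the first bracket equals $e^{\gamma\|\chi_r\|^2-\Psi_r(x)}$, and $\|\chi_r\|^2\le Cr^{-\varsigma}$. The second bracket is bounded by Lemma 4. Hence
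$$u^x(y)\le e^{C\gamma\Lambda_r(y)-\eta\Psi_r(x)}.$$
By (2.2) and (2.6), there is therefore a constant $C_1$ such that
$$\Psi_r(x)\ge C_1\gamma\big(\vartheta T^{2\alpha}+\log T+r^{-\varsigma}\big)\quad\Longrightarrow\quad u^x(y)\nu(y)<(T+D_-(y))^{-d-2\alpha}.\tag{3.8}$$

*Step 2: comparison functions.* Put $r_j=2^{-j}$ for $0\le j\le J$. If $\alpha=1$, take $J=0$. If $\alpha<1$, put $\ell_j=T2^{jd/(1-\alpha)}$ and let $J$ be the first index with $\ell_J\ge\max D$. Thus $\ell_j$ is the depth at which the interparticle distance is $r_j$, and $r_j^{-\varsigma}=(\ell_j/T)^p$. Define
$$F_j=C_1\big(\vartheta T^{2\alpha}+\log T+r_j^{-\varsigma}\big)+f_T+C_1\sum_{i=j+1}^Jr_i^{-\varsigma}f_{\ell_{i-1}} .$$
On $\{D\ge2T\}$, Lemma 3 and (2.3) give $LF_j\ge-C\,\Xi\,T^{-2\alpha}=-o(1)$, while $b\ge c$ there. Using also part iii) of Lemma 3, we get
$$b+LF_j\ge(T+D_-)^{-d-2\alpha}\quad\text{everywhere.}\tag{3.9}$$
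Moreover, by part i),
$$F_j-F_{j+1}=C_1r_j^{-\varsigma}+C_1r_{j+1}^{-\varsigma}(f_{\ell_j}-1)>0\quad\text{on }\{D\ge8\ell_j\}.\tag{3.10}$$

*Step 3: the maximum principle.* Let $\Theta_j=\Psi_{r_j}-\gamma\,\chi_{r_j}*F_j$. We show that $\Theta_j\le0$ for every $j$.

In (3.6) the total charge of $X-b$ is $1$, and $\nu$ has compact support. Hence
$$\Psi_r(x)=\text{const}+\gamma g(x)+O(|x|^{-s-1})\qquad\text{as }x\to\infty .$$
If $s=0$, then $\Theta_j\to-\infty$. If $s>0$, then $\Theta_j$ approaches its limit from above, by part iv) of Lemma 3. In both cases $\Theta_j$ attains its supremum. Choose $(j,x)$ maximising $\Theta_j(x)$, and suppose that the maximum is positive. Write $r=r_j$.

Suppose first that $j<J$ and $D(x)>10\ell_j$. We have $\chi_r=\tilde\chi*\chi_{r/2}$ for a probability density $\tilde\chi$. Hölder's inequality in (3.6) gives $\Psi_r\le\tilde\chi*\Psi_{r/2}$. By (3.10), $\Theta_j(x)<\tilde\chi*\Theta_{j+1}(x)$. This contradicts maximality.

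So $j=J$ or $D(x)\le10\ell_j$, and $(y,r)$ is resolved for all $y\in B_r(x)$. Since $\Theta_j(x)>0$, the implication (3.8) applies. With (3.9) it gives
$$u^x\nu<b+LF_j\quad\text{on }B_r(x).\tag{3.11}$$

Consider the smooth function
$$W=\chi_r*\big(g*(u^x\nu-b)-F_j\big).$$
Jensen's inequality in (3.6) gives, for all $z$,
$$\gamma\big(W(z)-W(x)\big)\le\Theta_j(z)-\Theta_j(x)\le0 .$$
So $W$ has a global maximum at $x$. Since $\alpha\le1$, this forces $LW(x)\ge0$. But $LW(x)=\chi_r*(u^x\nu-b-LF_j)(x)<0$ by (3.11). This contradiction proves that $\Theta_j\le0$.

In particular $\Psi_1\le\gamma\,\chi_1*F_0$. By part i) of Lemma 3, for $x\in\Sigma$,
$$\chi_1*F_0(x)\le C\big(\vartheta T^{2\alpha}+\log T+\Xi+(1+D(x)/T)^p\big).$$
The lemma follows from (2.3). ∎

### 3.3 Transfers of charge

We call $\delta=\delta^+-\delta^-$ a *transfer* if the following hold:

- $0\le\delta^-\le M\mathbb 1_{0\le D\le2T}$;
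- $\delta^+=\chi_1*\delta'$, where $\delta'$ is a positive measure on $\{D\ge1\}$;
- $\delta'$ and $\delta^-$ have a coupling $\pi$ with $\pi(|x-y|\ge R)\le Mn(T/R)^\alpha$ for all $R>0$.

**Proposition 1.** *If $(b,\nu)$ is admissible and $\delta$ is a transfer, then $\mathbb E\int h\,\delta=o(nT^{2\alpha})$.*

*Proof.* Let $x,y\in\Sigma$. By (3.7) with $r=1$,
$$\mathbb E\,e^{\gamma(\chi_1*h(x)-h(y))}=u^x(y)\,e^{\Psi_1(x)-\gamma\,g*\chi_1(y-x)}.$$
We bound $u^x(y)$ by (3.5) with $r=\bar\mu(y)^{-1/d}$, and $\Psi_1(x)$ by Lemma 6. Jensen's inequality then gives
$$\mathbb E[\chi_1*h(x)-h(y)]\le o(T^{2\alpha})+C\Big(1+\frac{D(x)+D(y)}T\Big)^p+C\log(2+|x-y|).\tag{3.12}$$

Under $\pi$, one of the two points has depth at most $2T$, and $|x-y|\le C\lambda$. Summing over dyadic values of $|x-y|$, we find that the last two terms of (3.12) have $\pi$-integral at most $Cn(\Xi+\log T)$. Thus
$$\mathbb E\int h\,\delta\le o(nT^{2\alpha}).$$

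For the opposite bound, integrate (3.12) with $x$ distributed according to $\delta^-$ and $y$ according to $\delta^+$. The coupling is $\pi$ followed by a displacement of length at most $1$. This gives
$$\mathbb E\int(\chi_1*h)\,\delta^--\mathbb E\int h\,\delta^+\le o(nT^{2\alpha}).$$
It remains to replace $\chi_1*h$ by $h$. Write $h-\chi_1*h=k*(X-b)$, where $k=g-g*\chi_1$.

Since $\Delta g\ge0$ away from the origin, the positive part $k_+$ is supported in $B_1$, and it is integrable. The negative part $k_-$ vanishes if $\alpha=1$. If $\alpha<1$, then $k_-\le C(1+|x|)^{-s-2}$, so $k_-*b\le C$ on $\{D\le2T\}$, because $s+2-(1-\alpha)>d$. By Lemma 5,
$$\mathbb E\int(h-\chi_1*h)\,\delta^-\le\mathbb E\int\big(k_+*X+k_-*b\big)\,\delta^-\le Cn .$$
This completes the proof. ∎

## 4. Proof of Theorems 1 and 2

Fix $\varepsilon\in(0,1/4)$, and let $\varrho$ be the largest power of $2$ not exceeding $\varepsilon T$. Then $\chi_\varrho$ is a mixture of translates of $\chi_1$. The constant $M$ will depend on $\varepsilon$, and we send $N\to\infty$ before $\varepsilon\to0$.

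In both bounds we sweep a bounded density $\sigma$, supported in $\{0\le D\le2T\}$, onto a set $A$. By Lemma 1 its potential satisfies $v\le CT^{2\alpha}$. Therefore
$$\chi_\varrho*\hat\sigma=\chi_\varrho*\sigma-(L\chi_\varrho)*v\le C(\varepsilon).\tag{4.1}$$

We then follow a path $(b_\xi,\nu_\xi)$, $0\le\xi\le1$, with $b_\xi=\mu+\xi\delta$. By (2.4) and (2.5),
$$\frac{d}{d\xi}\log K(b_\xi,\nu_\xi)=\gamma\,\mathbb E_\xi\int h\,\delta+\int u_\xi\,\partial_\xi\nu_\xi .\tag{4.2}$$
Along each path the pairs are admissible by (4.1), and $\delta$ is a transfer by part ii) of Lemma 1. Proposition 1 then shows that the first term in (4.2) is $o(\gamma nT^{2\alpha})$, uniformly in $\xi$.

### 4.1 Upper bound on the probability

Take
$$A=\{D\ge(1-\varepsilon)T\},\qquad \sigma(y)=\mathbb 1_{S\setminus A}(y)\inf_{B_{\varepsilon T}(y)}\mu,\qquad \delta=\chi_\varrho*(\hat\sigma-\sigma).$$
By construction $\chi_\varrho*\sigma\le\mu$, so $b_\xi\ge0$. Also $\chi_\varrho*\mu\ge\sigma$.

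Put $\bar v=\chi_\varrho*v$, so that $g*\delta=-\bar v+\text{const}$. The function $\bar v$ vanishes on $\{D\ge T\}$. Hence $\phi=\bar v\,\mathbb 1_{S^c}$ lives within distance $T$ of those components of $\Sigma^c$ that are not in $\mathcal O$. These lie at distance at least $c\lambda$ from $\operatorname{supp}\sigma$. By part i) of Lemma 1,
$$0\le\phi\le Ct^\alpha T^{2\alpha}(1+D_-/T)^\alpha\,\mathbb 1_{D<T}.\tag{4.3}$$

If $X$ has no point in $S$, then (2.4) gives
$$\mathcal H(X,\mu)=\mathcal H(X,b_1)-\sum_i\phi(x_i)+\int\bar v\,\mu-\tfrac12\|\delta\|^2 .$$
Here
$$\int\bar v\mu=\int v\,(\chi_\varrho*\mu)\ge\int v\sigma=\|\hat\sigma-\sigma\|^2 .$$
Convolution with a probability density does not increase the energy, so $\|\delta\|\le\|\hat\sigma-\sigma\|$. Consequently
$$P_N(t)\le e^{-\frac\gamma2\|\hat\sigma-\sigma\|^2}\,\frac{K(b_1,\nu_0e^{\gamma\phi})}{K(\mu,\nu_0)} .$$

Take $\nu_\xi=\nu_0e^{\xi\gamma\phi}$. By (2.2) and (4.3), the last condition in (2.6) holds with $\vartheta=Ct^\alpha$. The second term in (4.2) equals $\gamma\,\mathbb E_\xi\sum_i\phi(x_i)$. By (4.3) and Lemma 5, it is at most $Ct^\alpha\gamma nT^{2\alpha}$.

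So the logarithm of the ratio of partition functions is $o(\gamma nT^{2\alpha})$. Lemma 2 with $\theta_1=\varepsilon$, $\theta_2=1-\varepsilon$, together with (2.1), gives
$$-\log P_N(t)\ge\big((1-2\varepsilon)^3+o(1)\big)\,\beta C_\star N^2t^3.\tag{4.4}$$

### 4.2 Lower bound on the probability

Take
$$A=\{D\ge(1+\varepsilon)T\},\qquad \sigma=\mu\,\mathbb 1_{\operatorname{dist}(\cdot,\mathcal O)<(1+\varepsilon)T},\qquad \delta=\chi_\varrho*\hat\sigma-\sigma,$$
and $\nu_\xi=(1-\xi\mathbb 1_S)\nu_0$. On $S$ we have $b_\xi=(1-\xi)\mu$. So the pairs $(b_\xi,\nu_\xi)$ satisfy (2.6), including at $\xi=1$.

By (2.4), Jensen's inequality and Proposition 1,
$$P_N(t)=\frac{K(b_1,\nu_1)}{K(\mu,\nu_0)}\,e^{-\frac\gamma2\|\delta\|^2}\,\mathbb E_1e^{-\gamma\int h\delta}\ \ge\ \frac{K(b_1,\nu_1)}{K(\mu,\nu_0)}\,e^{-\frac\gamma2\|\delta\|^2-o(\gamma nT^{2\alpha})}.$$

The second term in (4.2) is now $-\int_Su_\xi\nu_0$, and we bound this integral in two ways.

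- It equals $\mathbb E_\xi X(S)/(1-\xi)$, which is at most $Cn/(1-\xi)$ by Lemma 5.
- By (3.5) with $r=1$ and (2.2), it is at most $n\,e^{C\gamma\log T}$.

The minimum of these two bounds has integral at most $C\gamma n\log T$ over $\xi\in[0,1]$. So the logarithm of the ratio of partition functions is again $o(\gamma nT^{2\alpha})$.

Finally, $|1-\hat\chi(k)|\le C|k|^\alpha$, and Plancherel's formula gives
$$\|\chi_\varrho*\sigma-\sigma\|^2\le C\varrho^{2\alpha}\int\sigma^2\le C\varepsilon^{2\alpha}nT^{2\alpha},$$
with $C$ independent of $\varepsilon$. Hence
$$\|\delta\|\le\|\hat\sigma-\sigma\|+C\varepsilon^\alpha(nT^{2\alpha})^{1/2}.$$
Lemma 2 with $\theta_1=0$, $\theta_2=1+\varepsilon$ yields
$$-\log P_N(t)\le\big(1+O(\varepsilon^\alpha)+o(1)\big)\,\beta C_\star N^2t^3.\tag{4.5}$$
Letting $\varepsilon\to0$ in (4.4) and (4.5) proves Theorem 2. ∎

*Proof of Theorem 1.* Take $\mathcal O=(e_\star,\infty)$. Here $\alpha=1/2$, $t_N=N^{-2/3}$, $c_{1,0}=\pi$ and $\Gamma(3/2)^2=\pi/4$. Thus $C_\star=(\pi q_\star)^2/24$. Apply Theorem 2 with $t=z(\pi q_\star N)^{-2/3}$. ∎

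## Appendix A. Proofs of lemmas

We use the following standard facts about the process $Z$. Let $H$ be the hitting time of $A$, and let $\sigma'$ be the law of $Z_H$ on the event $H<\infty$, when $Z_0$ is distributed according to $\sigma$. Then
$$v_0(x):=\mathbb E_x\int_0^H\sigma(Z_\tau)\,d\tau=g*(\sigma-\sigma')(x)+\text{const}.$$
If $s=0$, then $H<\infty$ almost surely. If $s>0$, the constant is zero, and the equilibrium probability measure $e_A$ of $A$ has potential $\mathbb P_x(H<\infty)/\operatorname{cap}A$. See [17, 21].

By Assumption 1, $A$ is a union of balls of radius $c\lambda$. The survival estimate outside a ball, classical for Brownian motion and given in [3] for stable processes, yields
$$\mathbb P_x(H>\tau)\le C\,\mathsf d(x)^\alpha\tau^{-1/2},\qquad 0<\tau\le\lambda^{2\alpha}.\tag{A.1}$$

*Proof of Lemma 1.* Integrating (A.1) gives
$$\mathbb E_x\min\{H,R^{2\alpha}\}\le C\,\mathsf d(x)^\alpha R^\alpha\qquad(R\le\lambda).\tag{A.2}$$
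Take a smooth function with values in $[0,1]$ that vanishes at $x$, equals $1$ outside $B_R(x)$, and whose image under $L$ is bounded by $CR^{-2\alpha}$. Dynkin's formula for this function, with (A.1) and (A.2), gives
$$\mathbb P_x\big(Z\text{ leaves }B_R(x)\text{ no later than }H\big)\le C(\mathsf d(x)/R)^\alpha\qquad(R\le\lambda).\tag{A.3}$$

We next show that $v_0\le C\ell^{2\alpha}$. Suppose that $\ell\le c\lambda$, with $c$ small. By (A.1), from every point of $\operatorname{supp}\sigma$ the process hits $A$ within time $C\ell^{2\alpha}$ with probability at least $1/2$. The strong Markov property then bounds the expected time spent in $\operatorname{supp}\sigma$ by $C\ell^{2\alpha}$.

Suppose instead that $\ell\ge c\lambda$, which includes case (b). Replace $A$ by one of its balls and rescale by $\lambda$. The Green function of the exterior of this ball is at most $g(x-y)$ if $s>0$. If $s=0$, it is at most $C\log(2+|y|)+C\log^+(1/|x-y|)$. In either case its integral against $\sigma$ is bounded, so again $v_0\le C\ell^{2\alpha}$.

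The Markov property at time $\ell^{2\alpha}$, with (A.1) and (A.2), now gives $v_0\le C\ell^\alpha\mathsf d^\alpha$. Part i) for $v_0$ follows from (A.3) with $R=c\lambda$.

If $s=0$, take $\hat\sigma=\sigma'$ and $v=v_0$. If $s>0$, the lost mass is
$$m=\int\mathbb P_x(H=\infty)\,\sigma(x)\,dx\le C(\ell/\lambda)^\alpha\,\ell\lambda^{d-1}.$$
Take $\hat\sigma=\sigma'+m\,e_A$. Since $\operatorname{cap}A\ge c\lambda^s$,
$$0\le v-v_0=\frac{m\,\mathbb P_x(H=\infty)}{\operatorname{cap}A}\le C\ell^{2\alpha}\min\{1,\mathsf d/\lambda\}^\alpha .\tag{A.4}$$
This term obeys both of the claimed bounds on $v$.

For part ii), couple $Z_0$ with $Z_H$, or with an independent sample of $e_A$ if $H=\infty$. The tail bound follows from (A.3), since both supports lie in a ball of radius $C\lambda$. ∎

*Proof of Lemma 2.* Since $v=0$ on $A$, we have $\|\hat\sigma-\sigma\|^2=\int v\sigma$. By (A.4) we may replace $v$ by $v_0$. By (A.1), stopping the integral that defines $v_0$ at time $\tau T^{2\alpha}$ changes $v_0$ on the layer by at most $C\tau^{-1/2}T^{2\alpha}$.

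Rescale space by $T$ and time by $T^{2\alpha}$ around a point of $\partial\mathcal O$. Since $T/\lambda=t\to0$, on every bounded set $A$ is squeezed between two parallel half-spaces whose distance tends to zero. The density $\sigma$ converges boundedly, almost everywhere, to $q\,(w-x)^{1-\alpha}\mathbb 1_{0<x<w}$. Here $w=\theta_2-\theta_1$, and $x$ is the distance to the limiting half-space.

The normal component of $Z$ is the one-dimensional process with generator $-(-\partial^2)^\alpha$. Its passage times are almost surely continuous at any fixed level. By dominated convergence, and then letting $\tau\to\infty$, we may replace the Green function of $A^c$ by that of the half-line.

The Wiener–Hopf factorisation [20, Ch. VI] gives this Green function as
$$G(x,y)=\frac1{\Gamma(\alpha)^2}\int_0^{\min\{x,y\}}(x-z)^{\alpha-1}(y-z)^{\alpha-1}\,dz .$$
Since
$$\frac1{\Gamma(\alpha)}\int_z^w(x-z)^{\alpha-1}(w-x)^{1-\alpha}\,dx=\Gamma(2-\alpha)(w-z),$$
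we find
$$\int_0^w\!\!\int_0^wG(x,y)(w-x)^{1-\alpha}(w-y)^{1-\alpha}\,dx\,dy=\frac{\Gamma(2-\alpha)^2}{3}\,w^3 .$$
Integration along the boundary gives
$$\|\hat\sigma-\sigma\|^2\sim\frac{\Gamma(2-\alpha)^2}{3}\,w^3\,nT^{2\alpha}\int q^2dS,$$
where the last integral is over $\partial\mathcal O$ in the original units. The lemma follows from (2.1). ∎

*Proof of Lemma 3.* Let $\psi=\chi_\ell*\mathbb 1_{D\ge7\ell}$. Then $|L\psi|\le C\ell^{-2\alpha}$ everywhere. On $\{D<2T\}$, the distance to the support of $\psi$ is at least $4\ell+D_-$. Hence
$$|L\psi|\le C\sigma_\ell\quad\text{on }\{D<2T\},\qquad\text{where }\sigma_\ell=(\ell+D_-)^{-2\alpha}(1+D_-/\lambda)^{-d}.$$

Let $A=\{D\ge3T\}$, and sweep $\sigma=\sigma_\ell\mathbb 1_{A^c}$ onto $A$. We have
$$\sigma\le C\sum_{k\ge0:\ 2^k\ell\le\lambda}(2^k\ell)^{-2\alpha}\,\mathbb 1_{\mathsf d\le2^k\ell}+C\lambda^{-2\alpha}(1+\mathsf d/\lambda)^{-d-2\alpha}.$$
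By Lemma 1 and linearity, the potential $v$ is bounded and satisfies $0\le v\le C(\mathsf d/\ell)^\alpha$.

Define $f_\ell=\psi+C_2\,\chi_T*v$, with $C_2$ a large constant. Part i) is immediate.

For part ii), use $|L\chi_T(z)|\le CT^{-d-2\alpha}(1+|z|/T)^{-d-2\alpha}$ and the bound on $v$. They give $|(L\chi_T)*v|\le C(T\ell)^{-\alpha}$ on $\Sigma$.

On $\{D<2T\}$ the term $\chi_T*\hat\sigma$ vanishes, and $\chi_T*\sigma\ge c\sigma_\ell$. So $Lf_\ell\ge\sigma_\ell$ there when $C_2$ is large. This proves part iii).

Finally, $\sigma-\hat\sigma$ has total mass zero and is $O(|x|^{-d-2\alpha})$ at infinity. For $s>0$ its potential is therefore $o(|x|^{-s})$, which proves part iv). ∎
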